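\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fb}{\mathfrak{b}}
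\newcommand{\fn}{\mathfrak{n}_-}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf Conformal Gaussians and the modules\\[1mm] of the Virasoro vertex operator algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent Doyon showed that multiple covariant derivatives of the constant functional on a space $\Omega$ of conformal maps expand into products of Virasoro vertex operators. His theorem assumes that $\Omega$ carries a normal conformal Gaussian with an additional holomorphy property. We make the theorem unconditional and extend it from the vacuum vector to arbitrary modules. We first construct conformal Gaussians with every central charge and every anomaly, and classify the nowhere vanishing ones. We then prove the vertex operator formula for every functional annihilated by the Virasoro modes of large index, with no holomorphy assumption. We finally show that every weak module of countable dimension for the Virasoro vertex operator algebra, at any complex central charge, is realized on such functionals. No grading or finiteness condition is imposed on the module. The last step rests on a division theorem for invariant differential operators on groups of jets, which yields an explicit injective cogenerator for the category of weak modules.

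\bigskip

\tableofcontents

\section{Introduction}

In conformal field theory (CFT), the stress-energy tensor measures the response to an infinitesimal conformal deformation, and its descendants form the Virasoro vertex operator algebra $V_c$. Doyon \cite{D} turned this principle into a calculus that does not refer to any model. One fixes an annular continuum $E$ and differentiates functionals on the space $\Omega$ of conformal maps defined near $E$. Suppose that a functional $Z$ solves certain second-order equations, in which case it is called a normal conformal Gaussian. Then the derivatives, suitably conjugated by $Z$, represent the Virasoro algebra on the space $\cF(\Omega)$ of smooth functionals. The main theorem of that work, \cite[Thm 4.2]{D}, identifies multiple covariant derivatives of the functional $1$ with products of vertex operators applied to $1$.

That theorem leaves three things open. It is conditional: $Z$ is assumed to exist and to have a holomorphy property, and its construction is the first problem listed in \cite[Sect 5]{D}. It concerns a single vector of a single module. And it does not say which modules, or even which quotient of $V_c$, can occur.

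We address all three points. Our main result is Theorem \ref{theomain}. For every $E$, every $c\in\C$ and every weak $V_c$-module $M$ of countable dimension, it provides a linear injection $J:M\to\cF(\Omega)$ such that
\begin{equation}\label{eqintro}
\Gamma(v_k,w_k;\ldots;v_1,w_1)\,J(x)=J\big(Y_M(v_k,w_k)\cdots Y_M(v_1,w_1)\,x\big)
\end{equation}
for all $x\in M$ and $v_1,\ldots,v_k\in V_c$. The left-hand side is a multiple covariant conformal derivative, and the right-hand side converges to it when $0<|w_1|<\cdots<|w_k|$ and $|w_k|$ is less than the distance from $0$ to the image of $E$. The result covers highest-weight, logarithmic and Whittaker modules, every simple weak module, and all extensions between them.

The proof has three steps. The first concerns the Gaussians. A contour integral gives one for each central charge and each anomaly (Theorem \ref{theoexist}). Solving a $\bar\p$-equation on $\Omega$ then gives all of them, and shows that the Virasoro representation depends only on $c$, up to multiplication by a function (Theorem \ref{theoclass}). The second step extends the covariant derivative by placing a marked point at the origin. The vertex operator formula then holds for every functional killed by the modes of large index, and this condition is also necessary (Theorem \ref{theovoa}). The third and main step shows that there are enough such functionals. Realizing a module means solving, globally on $\Omega$, the system of linear differential equations given by its relations. This system is in general overdetermined and non-holonomic. We solve it in an explicit space of functions, which we prove to be injective among weak modules (Theorem \ref{theoinj}).

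\subsection{Relations with previous works}

{\bf Cocycles and the Loewner energy.} When $E$ is the unit circle, $\Omega$ is the space of complex deformations studied by Maibach and Peltola \cite{MP}. The functional of Theorem \ref{theoexist} is a difference of two Bott cocycles. It is a version of Neretin's cocycle for the semigroup of annuli \cite{Ne}, and formal counterparts appear in \cite{Hu,BB}. A real functional whose first variation has the same form is the universal Liouville action, or Loewner energy \cite{TT,Wa,GQW}. For the circle, the existence of a normal Gaussian is thus implicit in the literature, and we do not claim the idea behind the formula. The classification appears to be new.

{\bf Virasoro modules of functions.} Highest-weight modules, their duals and examples of logarithmic modules have been realized on polynomials in the coefficients of univalent maps \cite{KY,BB,Ky}. Chavez and Pickrell \cite{ChP}, Gordina, Qian and Wang \cite{GQW}, and Baverez and Jego \cite{BJ} study representations on functions of Jordan curves. The last two works are the closest to our setting. They treat $c\le1$, where they also construct an invariant Hermitian form, and \cite{BJ} proves that its highest-weight modules are irreducible. Irregular modules are described by differential operators in \cite{GT}, and our space $\cR$ is an analytic enlargement of the regular representation on the big cell, studied in \cite{FS}. Each of these works treats a particular family of modules. We know of no earlier realization of arbitrary weak modules.

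{\bf Restricted modules and division.} Mazorchuk and Zhao \cite{MZ} reduced the simple weak modules to modules over finite-dimensional solvable Lie algebras. Lemma \ref{lembasic} is an adaptation of their argument. Proposition \ref{propodiv} is a non-commutative analogue of the solvability theorem for constant-coefficient systems in entire functions \cite{Eh}, and its proof uses Gr\"obner division with weighted norms. Related statements for solvable Lie algebras are the stable flatness theorem of \cite{Pi} and the injectivity of the continuous dual of the enveloping algebra \cite{Fe}. We use neither.

\subsection{Organization of the paper}

Section 2 describes $\Omega$ and its calculus. Section 3 constructs and classifies conformal Gaussians. Section 4 proves the vertex operator formula, and Section 5 realizes the modules. Appendix \ref{app} states the results that we quote from sources other than \cite{D}.

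Primes denote derivatives, and $\{g,z\}$ is the Schwarzian derivative. The symbol $\oint$ includes the factor $1/(2\pi i)$. Its contour is a positively oriented core curve of a small annular neighbourhood of the continuum under consideration.

\section{The space $\Omega$ and conformal derivatives}

This section recasts the calculus of \cite{D} as ordinary calculus in Banach spaces, and introduces the two factorizations on which the later constructions rest.

\subsection{The space $\Omega$}

Fix a continuum $E\subset\C\setminus\{0\}$ whose complement in the sphere has two components, one containing $0$ and the other $\infty$. Level curves of the two Riemann maps bound a basis of annular neighbourhoods $A$ of $E$. The space $\cO(E)$ of holomorphic germs along $E$ is the inductive limit of the Banach spaces $H^\infty(A)$, and is a DFN space.

The space $\Omega$ consists of the $\Sigma\in\cO(E)$ that are conformal near $E$, omit $0$, and satisfy $\oint d\log\Sigma=1$. This restates the sense-preserving condition of \cite{D}. We put $\gamma(\Sigma)=\Sigma(E)$. The union of $\gamma(\Sigma)$ with its interior is $\alpha(\Sigma)$, and the union with its exterior is $\beta(\Sigma)$. We write $r(\Sigma)$ for the Euclidean distance from $0$ to $\gamma(\Sigma)$.

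\begin{lemma}\label{lempsc}
The set $\Omega$ is open and pseudoconvex in $\cO(E)$.
\end{lemma}
\begin{proof}
Let $\Omega'$ be the set on which none of the linear functionals
\[
\Sigma\mapsto\Sigma(z),\qquad \Sigma\mapsto\frac{\Sigma(z)-\Sigma(\tilde z)}{z-\tilde z}\qquad(z,\tilde z\in E)
\]
vanishes, the quotient being $\Sigma'(z)$ when $z=\tilde z$. Its elements are the germs that are conformal near $E$ and omit $0$. The two families define continuous maps into $C(E)$ and $C(E\times E)$, so $\Omega'$ is open. Its trace on a finite-dimensional subspace is open, and is either empty or an intersection of complements of hyperplanes. The trace is therefore pseudoconvex. Since $\oint d\log\Sigma$ is locally constant on $\Omega'$, the set $\Omega$ is a union of components of $\Omega'$.
\end{proof}

\subsection{Conformal derivatives}

A \emph{chart} at $\Sigma$ is a map $h\mapsto(\id+h)\circ\Sigma$, where $h$ is small in $H^\infty(A)$ and $A\supset\gamma(\Sigma)$ is a bounded domain. In \cite[Sect 2.4]{D}, smoothness of $f$ is defined through limits of $k$-fold difference quotients along compositions of $k$ maps $\id+t_jh^{(j)}_t$, where $h^{(j)}_t\to h^{(j)}$. The limits, denoted $\nabla_{(h^{(k)},\ldots,h^{(1)})}f$, are required to be continuous and real multilinear.

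\begin{lemma}
A function on an open set $\cN\subseteq\Omega$ is smooth in this sense if and only if it is $C^\infty$ near $0$ in every chart.
\end{lemma}
\begin{proof}
Suppose that $f$ is $C^\infty$ in charts. By Cauchy's estimates, the function
\[
f\big((\id+s_1h_1)\circ\cdots\circ(\id+s_kh_k)\circ\Sigma\big)
\]
is $C^\infty$ in $(s,h_1,\ldots,h_k)$ near $s=0$. The difference quotient is the mean of its derivative $\p_{s_1}\cdots\p_{s_k}$ over the box with corners $0$ and $t$, taken at $h_j=h^{(j)}_t$. It therefore converges, and the limit is continuous and multilinear.

Conversely, let $\Sigma_t$ be a smooth curve in a chart, with velocity field $h_t=\dot\Sigma_t\circ\Sigma_t^{-1}$, and let $\mathbf v_t$ be a smoothly varying tuple of vector fields. The definition gives the Leibniz rule \cite[Sect 2.4.2]{D}
\[
\frac d{dt}\nabla_{\mathbf v_t}f(\Sigma_t)=\nabla_{(h_t,\mathbf v_t)}f(\Sigma_t)+\nabla_{\dot{\mathbf v}_t}f(\Sigma_t).
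\]
By induction $f$ is smooth along smooth curves, and (A4) applies.
\end{proof}

We denote the smooth functions by $\cF(\cN)$. The holomorphic conformal derivative is the Wirtinger derivative
\[
\Delta[h]f(\Sigma)=\p_\tau f\big((\id+\tau h)\circ\Sigma\big)\big|_{\tau=0}.
\]
It satisfies $[\Delta[h],\Delta[\tilde h]]=\Delta[\,[h,\tilde h]\,]$, where $[h,\tilde h]=h\tilde h'-\tilde hh'$. A multiple derivative is complex multilinear in the vector fields. It is bounded, locally uniformly in $\Sigma$, by a constant times the product of their sup norms on a neighbourhood of $\gamma(\Sigma)$. We use the fields
\[
h_{n;w}(z)=(w-z)^{n+1},\qquad \ell_{n;w}=(-1)^nh_{n;w}=-(z-w)^{n+1},\qquad \ell_n=\ell_{n;0}.
\]
A field $h$ holomorphic near $\gamma(\Sigma)$ splits uniquely as $h_++h_-$. Here $h_+$ is holomorphic near $\alpha(\Sigma)$, while $h_-$ is holomorphic near $\beta(\Sigma)$ and vanishes at $\infty$. By Runge's theorem, the fields of these two types are approximated by combinations of the $\ell_n$ with $n\ge-1$ and with $n\le-2$, respectively.

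\subsection{Factorization}

\begin{lemma}\label{lemfactor}
For each $\Sigma\in\Omega$ there are unique conformal maps $\phi$, $b$, $\psi$, $a$, defined near $\alpha(\Sigma)$, $\beta(\id)$, $\beta(\Sigma)$, $\alpha(\id)$ respectively, such that $\phi$ and $a$ are finite,
\[
\phi\circ\Sigma=b,\qquad\psi\circ\Sigma=a\qquad\text{near }E,
\]
and, near $0$ for $\phi$ and near $\infty$ for $b$ and $\psi$,
\begin{equation}\label{coords}
\phi(z)=e^s\Big(z+\sum_{j\ge1}u_jz^{j+1}\Big),\quad b(z)=z+\sum_{j\ge0}b_jz^{-j},\quad \psi(z)=z+\sum_{j\ge1}\psi_jz^{-j}.
\end{equation}
Near the centre of a chart, the four maps are defined on fixed domains and depend holomorphically on $h$.
\end{lemma}
\begin{proof}
Existence and uniqueness are classical (see \cite[Lemma 2.1]{D}). One glues a neighbourhood of $\alpha(\Sigma)$ to one of $\beta(\id)$ along $\Sigma$. The result is a sphere, and its normalized uniformizing map restricts to $\phi$ and $b$. Exchanging $\alpha$ and $\beta$ gives $\psi$ and $a$.

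Let $\vartheta$ be a smooth cut-off function with compact support in $A\setminus\{0\}$, equal to $1$ near $\gamma(\Sigma)$. For small $h$, the map $G=\id+\vartheta h$ is a diffeomorphism. Let $\mu$ be the Beltrami coefficient of $G\circ\phi^{-1}$ on $\phi(\alpha(\Sigma))$, extended by zero. It depends holomorphically on $h$, and its support lies in a fixed compact set disjoint from $b(\beta(\id))$. Let $W$ solve the Beltrami equation for $\mu$, with $W(0)=0$ and $W(z)=z+O(1)$ at $\infty$. The factors of $(\id+h)\circ\Sigma$ are then $b_h=W\circ b$ and $\phi_h=W\circ\phi\circ G^{-1}$.

By (A5), $b_h$ is holomorphic in $h$. So is $\phi_h=b_h\circ\Sigma^{-1}\circ(\id+h)^{-1}$ near $\gamma(\Sigma)$, and hence near $\alpha(\Sigma)$ by Cauchy's formula. The other factorization is treated in the same way.
\end{proof}

\section{Conformal Gaussians}

We now solve the equations that define conformal Gaussians, first explicitly and then in general. All Gaussians are taken to be nowhere vanishing, as the Virasoro operators require.

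\subsection{The equations}

By \cite[Thm 3.1]{D}, a smooth function $Z$ is a \emph{conformal Gaussian} when, for $n\ge-1$, $m\le-2$ and $w$ interior to $\gamma(\Sigma)$,
\begin{equation}\label{gauss}
\left.\begin{array}{ll}\Delta[h_{n;w}]\Delta[h_{m;w}]\log Z&(n+m\ge-1)\\ \Delta[h_{m;w}]\Delta[h_{n;w}]\log Z&(n+m\le-2)\end{array}\right\}=(n-m)k_{n+m}(w)+\frac c{12}(n^3-n)\delta_{n+m,0}.
\end{equation}
Here $k_{-2}(w)=q(w):=d_1w^2+d_2w+d_3$, $k_{-3}=-q'$, $k_{-4}=d_1$, and the other $k_l$ vanish. The number $c$ is the \emph{exponent}, and $d=(d_1,d_2,d_3)$ is the \emph{anomaly}. Both add when Gaussians are multiplied. The Gaussian is \emph{normal} if $d=0$. We put
\[
\theta(h)=Z^{-1}\Delta[h_-]Z,\qquad \cL[h]=\Delta[h]+\theta(h),\qquad L(n)=\cL[\ell_n].
\]
By \cite[Thm 4.1]{D}, $Z$ is normal with exponent $c$ exactly when the $L(n)$ satisfy the Virasoro relations with central charge $c$. By density of the span of the $\ell_n$, this is equivalent to
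\begin{equation}\label{cocycle}
\Delta[h]\theta(\tilde h)-\Delta[\tilde h]\theta(h)-\theta([h,\tilde h])=\frac c{12}\oint h'''\tilde h\,dz
\end{equation}
for all $h,\tilde h$ holomorphic near $\gamma(\Sigma)$.

\subsection{Existence}

The functions $\log\phi'$, $\log b'$, $\log\psi'$ and $\log a'$ are single-valued on simply connected domains. Hence $\log\Sigma'$ is single-valued near $E$, and we may define
\begin{equation}
\cS(\Sigma)=\frac1{24}\oint\log\Sigma'\;d\log\frac{b'}{a'},\qquad \chi_d(\Sigma)=-d_3\psi_1-d_2\psi_2-d_1\Big(\psi_3+\frac{\psi_1^2}2\Big).
\end{equation}
The integral does not depend on the choice of branches. Both functions are holomorphic on $\Omega$ by Lemma \ref{lemfactor}.

\begin{theorem}\label{theoexist}
For every $c\in\C$, the function $Z_c=e^{c\cS}$ is a M\"obius invariant normal conformal Gaussian on $\Omega$ with exponent $c$, and
\begin{equation}\label{thetac}
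\theta(h)=-\frac c{12}\oint h(z)\,\{\phi,z\}\,dz .
\end{equation}
For every $d\in\C^3$, the function $Z_ce^{\chi_d}$ is a conformal Gaussian with exponent $c$ and anomaly $d$.
\end{theorem}
\begin{proof}
Write $\langle x,y\rangle=\oint x\,dy$. This form is antisymmetric. It vanishes when both functions extend holomorphically to the same side of the contour.

Let $\delta=\Delta[h]$, $x=\log\Sigma'$, $y=\log b'$ and $p=\log\phi'$, so that $y=x+p\circ\Sigma$ up to a constant. The field $\kappa=-\delta\phi/\phi'$ is holomorphic near $\alpha(\Sigma)$. Differentiating $b=\phi\circ\Sigma$ gives
\[
\delta x=h'\circ\Sigma,\qquad \delta y=\big((h-\kappa)'+(h-\kappa)p'\big)\circ\Sigma .
\]
Since $\langle y,\delta y\rangle=0$ and $\oint(\kappa'+\kappa p')p'\,dz=0$, we obtain
\begin{align*}
\delta\langle x,y\rangle&=\langle\delta x,x\rangle+\langle\delta x+\delta y,\,p\circ\Sigma\rangle\\
&=\langle\delta x,x\rangle+\oint(2h'+hp')p'\,dz=\langle\delta x,x\rangle-2\oint h\,\{\phi,z\}\,dz .
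\end{align*}
The same computation applies to $(\psi,a)$, for which $\kappa=O(z^{-1})$ and $p'=O(z^{-3})$ are holomorphic on the exterior. Subtracting the two results,
\begin{equation}\label{firstvar}
\Delta[h]\cS=\frac1{12}\oint h(z)\big(\{\psi,z\}-\{\phi,z\}\big)\,dz .
\end{equation}
As $\{\psi,z\}=O(z^{-4})$, this gives \eqref{thetac}. It also shows that $\Delta[h]\cS=0$ for polynomials $h$ of degree at most $2$. The M\"obius maps $g$ with $g\circ\Sigma\in\Omega$ form a connected set, so $\cS$ is M\"obius invariant.

We verify \eqref{cocycle}. If both fields are of type $+$, every term vanishes. If both are of type $-$, then so is their bracket, and the identity is the commutation relation applied to $c\cS$. Let $h=h_+$ and $\tilde h=\tilde h_-$. Applying $\id+\tau h$ replaces $\phi$ by $\phi\circ(\id+\tau h)^{-1}$, up to an additive constant. Hence
\[
\Delta[h]\{\phi,z\}=-(h\p_z+2h')\{\phi,z\}-h'''.
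\]
Inserting this in \eqref{thetac} and integrating by parts gives \eqref{cocycle}.

Finally, $\Delta[h_{-2;w}]\psi(z)=\psi'(z)/(z-w)$. Thus $\psi_1$, $\psi_2$ and $\psi_3$ have derivatives $1$, $w$ and $w^2-\psi_1$, and $\Delta[h_{-2;w}]\chi_d=-q(w)$. Differentiation in $w$ gives $\Delta[h_{m;w}]\chi_d=-k_m(w)$ for all $m\le-2$. These derivatives do not depend on $\Sigma$. The commutation relation then gives \eqref{gauss} for $e^{\chi_d}$, with exponent $0$.
\end{proof}

\begin{rema}
Being holomorphic, $\log Z_c$ has Property 3.8 of \cite{D}. All the assumptions of \cite[Thm 4.2]{D} are therefore met. Moreover, multiplying by $e^{-\chi_d}$ reduces the anomalous case of \cite[Thm 3.2]{D} to the normal one. The transformation law of $\Delta[h_{-2;w}]\log Z$ acquires the term $g'(w)^2q(g(w))-q(w)$. Up to an overall sign, this is the term conjectured in \cite[Sect 5]{D}.
\end{rema}

\subsection{Classification}

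\begin{theorem}\label{theoclass}
The conformal Gaussians on $\Omega$ with exponent $c$ and anomaly $d$ are exactly the functions
\[
Z=Z_c\,e^{\chi_d}\,e^{f_\alpha}f_\beta ,
\]
where $f_\alpha,f_\beta\in\cF(\Omega)$, the function $f_\beta$ has no zeros, and
\[
\Delta[\ell_n]f_\alpha=0\quad(n\ge-1),\qquad\Delta[\ell_n]f_\beta=0\quad(n\le-2).
\]
If $d=0$, the operators $L(n)$ of $Z$ are $e^{-f_\alpha}L_c(n)e^{f_\alpha}$, where the $L_c(n)$ are those of $Z_c$.
\end{theorem}
\begin{proof}
After division by $Z_ce^{\chi_d}$ we may assume that $c=0$ and $d=0$. For $Z=e^{f_\alpha}f_\beta$ we have $\theta(h)=\Delta[h]f_\alpha$. This satisfies \eqref{cocycle}, and it gives the last assertion.

Conversely, let $Z$ be given. Define a $(1,0)$-form on $\Omega$ by $\Theta_\Sigma(\dot\Sigma)=\theta(\dot\Sigma\circ\Sigma^{-1})(\Sigma)$. It is smooth. Indeed, for $h=\dot\Sigma\circ\Sigma^{-1}$ and a contour on the inner side of $E$,
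\[
h_-(\Sigma(z))=\oint\frac{\dot\Sigma(\zeta)\,\Sigma'(\zeta)}{\Sigma(z)-\Sigma(\zeta)}\,d\zeta ,
\]
which is holomorphic in $(\Sigma,\dot\Sigma)$. The holomorphic vector fields $\Delta[h]$ span the tangent space at each point, so \eqref{cocycle} says that $\p\Theta=0$.

By Lemma \ref{lempsc} and (A6), applied to $\overline\Theta$, there is a smooth $f_\alpha$ with $\p f_\alpha=\Theta$. This means that $\Delta[h]f_\alpha=\theta(h)$ for all $h$. Thus $f_\alpha$ is killed by the fields of type $+$, and $f_\beta=Ze^{-f_\alpha}$ is killed by those of type $-$.
\end{proof}

\section{Covariant derivatives and vertex operators}

In this section $Z$ is any normal conformal Gaussian with exponent $c$ on any open set $\cN\subseteq\Omega$. We assume neither holomorphy of $Z$ nor connectedness of $\cN$. By (A1), the functions killed by $L(n)$ for all large $n$ form a weak $V_c$-module. We express its vertex operators $Y(v,w)$ as covariant derivatives.

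\subsection{Marked points}

A covariant derivative at $w$ depends on the behaviour of conformal maps near $w$. This is recorded in \cite{D} by enlarging $E$. We record it by a \emph{marked point}: a conformal germ $\xi$ at $0$ whose position $\xi(0)$ is interior to $\gamma(\Sigma)$.

Consider smooth functions $F(\Sigma;\xi_0,\ldots,\xi_k)$ of marked points with distinct positions, depending on finitely many of their Taylor coefficients. Let $h$ be holomorphic near $\gamma(\Sigma)$ and near these positions. We extend $\Delta[h]$ by letting $\id+\tau h$ act on all arguments by composition, and we again put $\cL[h]=\Delta[h]+\theta(h)$. Then
\begin{equation}\label{split}
\cL[h]=\cL^\Sigma[h]+\Delta^\xi[h],
\end{equation}
where the first term involves $\Sigma$ only and the second the marked points only. Operators of the two kinds commute. We reserve the notation $L(n)$ for $\cL^\Sigma[\ell_n]$. We call $F$ \emph{invariant} if $\Delta[h]F=0$ for all polynomials $h$.

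Let $w$ be an interior point that is not marked. By \eqref{cocycle}, the $\cL[\ell_{n;w}]$ satisfy the Virasoro relations. We can therefore define operators $D_w(v)$, linear in $v\in V_c$, by
\[
D_w(L_{m_1}\cdots L_{m_q}\one)=\cL[\ell_{m_1;w}]\cdots\cL[\ell_{m_q;w}]\qquad(m_j\le-2).
\]
Since $\p_w\ell_{m;w}=-(m+1)\ell_{m-1;w}$, we have $\p_wD_w(v)=D_w(L_{-1}v)$. If $F$ is invariant, then $v\mapsto D_w(v)F$ is a module map, by the universal property of $V_c$. In particular,
\begin{equation}\label{ward}
\Delta[\ell_{n;w}]\,D_w(v)F=D_w(L_nv)F\qquad(n\ge-1).
\end{equation}

The $L_n$ with $n\ge0$ act locally finitely on $V_c$, and $L_0$ is diagonalizable with integer eigenvalues. They therefore integrate to a representation $R$ of the group of conformal germs fixing $0$, with $\p_\tau R(z+\tau z^{n+1})|_{\tau=0}=L_n$ (see \cite{Hu}).

\begin{defi}
The \emph{covariant conformal derivative} $\Gamma(v)$ adds one marked point $\xi$, according to
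\[
\Gamma(v)F=D_{w}\big(R(\xi-w)\,v\big)F,\qquad w=\xi(0).
\]
For $N\ge-1$, let $j_N\xi$ be the sum of $\id$ and the terms of degree at most $N$ of $\xi-\id$. For $f\in\cF(\cN)$ and $\xi_0$ near $\id$, put
\[
f^{[N]}(\Sigma;\xi_0)=f\big((j_N\xi_0)^{-1}\circ\Sigma\big).
\]
The \emph{multiple covariant derivative} of $f$ is
\[
\Gamma_N(v_k,w_k;\ldots;v_1,w_1)f=\Gamma(v_k)\cdots\Gamma(v_1)f^{[N]}\Big|_{\xi_0=\id,\ \xi_j(z)=w_j+z}.
\]
For $N=-1$ we have $f^{[N]}=f$, and $\xi_0$ is omitted.
\end{defi}

\begin{rema}\label{remasame}
For $N=-1$ and $v_j=(-1)^{|\mathbf m_j|}L(\mathbf m_j)\one$, this is the derivative $\Gamma_{\mathbf m_k;w_k;\Sigma}\cdots\Gamma_{\mathbf m_1;w_1;\Sigma}f(\Sigma)$ of \cite{D}. To see this, recall that the transport coefficients $P_{\mathbf m,\mathbf m'}(g|w)$ used there are those of the transformation law of $D_w(v)f$, valid for all $\alpha$-invariant $f$. That law determines them, because the fields $\ell_{m;w}$ with $m\le-2$ vary the $\alpha$-invariant functions $b_1,b_2,\ldots$ independently. The coefficients compose as a representation, and the infinitesimal form of the law is \eqref{ward}. Hence, up to the signs above, they are the matrix elements of $R(g(w+\cdot)-g(w))$.
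\end{rema}

\begin{lemma}\label{leminv}
If $L(n)f=0$ for all $n\ge N$, then $f^{[N]}$ is invariant. If $F$ is invariant, then so is $\Gamma(v)F$.
\end{lemma}
\begin{proof}
Let $g_\tau=\id+\tau h$ with $h$ a polynomial, and let $\Sigma_*=(j_N\xi_0)^{-1}\circ\Sigma$. Acting with $g_\tau$ replaces $\Sigma_*$ by $\tilde g_\tau\circ\Sigma_*$, where
\[
\tilde g_\tau=\big(j_N(g_\tau\circ\xi_0)\big)^{-1}\circ g_\tau\circ j_N\xi_0=z+O(z^{N+1}).
\]
This map is holomorphic in $\tau$ and conformal near $\alpha(\Sigma_*)$. By Runge's theorem, its velocity at $\tau=0$ is a limit of combinations of the $\ell_n$ with $n\ge N$. This proves the first claim.

For the second, it suffices to apply $\Delta[\ell_{n;w}]$ with $n\ge-1$ and $w=\xi(0)$. Put $\tilde v=R(\xi-w)v$. By \eqref{ward}, varying the old arguments contributes $D_w(L_n\tilde v)F$. Varying $\xi$ contributes the opposite. Indeed, for $n=-1$ it only moves $w$ to $w-\tau$, and for $n\ge0$ it fixes $w$ and replaces $\tilde v$ by $R(z-\tau z^{n+1})\tilde v$.
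\end{proof}

\subsection{The vertex operator formula}

The next lemma follows the mechanism of \cite[Sect 4.2.3]{D}: the singular part of a vertex operator comes from moving the marked points.

\begin{lemma}\label{lemstep}
Let $F$ be invariant and let $v=L_{m_1}\cdots L_{m_q}\one$ with $m_j\le-2$. If $\max_j|\xi_j(0)|<|w|<r(\Sigma)$, then $D_w(v)F=Y(v,w)F$. The right-hand side is the normal-ordered product \eqref{normal}, expanded as a $q$-fold series in the $L(n)$. This series converges absolutely and locally uniformly.
\end{lemma}
\begin{proof}
We have $\ell_{m;w}=\p_w^{(-m-2)}\ell_{-2;w}$, where $\p^{(p)}=\p^p/p!$. Also,
\[
\ell_{-2;w}=\sum_{n\le-2}w^{-n-2}\ell_n\quad(|z|>|w|),\qquad \ell_{-2;w}=-\sum_{n\ge-1}w^{-n-2}\ell_n\quad(|z|<|w|).
\]
The first series converges geometrically near $\gamma(\Sigma)$, and the second near the marked points. By \eqref{split},
\[
\cL[\ell_{m;w}]=\p_w^{(-m-2)}\Big(\sum_{n\le-2}w^{-n-2}L(n)-\sum_{n\ge-1}w^{-n-2}\Delta^\xi[\ell_n]\Big).
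\]
Multiple derivatives are bounded multilinear forms, so a product of $q$ such operators can be expanded term by term, with the stated convergence.

In each term, take the factors $-\Delta^\xi[\ell_n]$ in turn, starting with the rightmost. Commute the factor past all operators $L(n')$ until it acts on $F$, and use invariance in the form $-\Delta^\xi[\ell_n]F=L(n)F$. The modes with $n\le-2$ end up on the left in their original order, and the other modes on the right in reversed order. This is the ordering prescribed by \eqref{normal}.
\end{proof}

\begin{theorem}\label{theovoa}
Let $N\ge-1$, and let $f\in\cF(\cN)$ satisfy $L(n)f=0$ for all $n\ge N$. For $v_1,\ldots,v_k\in V_c$ and $\Sigma\in\cN$, the function $\Gamma_N(v_k,w_k;\ldots;v_1,w_1)f(\Sigma)$ is holomorphic on the set of distinct nonzero points $w_j$ interior to $\gamma(\Sigma)$. For $0<|w_1|<\cdots<|w_k|<r(\Sigma)$, it has the absolutely convergent Laurent expansion
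\begin{equation}\label{formula}
\Gamma_N(v_k,w_k;\ldots;v_1,w_1)f(\Sigma)=\big(Y(v_k,w_k)\cdots Y(v_1,w_1)f\big)(\Sigma).
\end{equation}
If $N=-1$, one of the points may also be $0$. Conversely, if a smooth function $f$ satisfies \eqref{formula} for $k=1$ and $v_1=L_{-2}\one$, then $L(n)f=0$ for all $n\ge N$.
\end{theorem}
\begin{proof}
The function $\Gamma(v)F$ is holomorphic in the new marked point, and the operators $\cL[h]$ preserve holomorphy in marked points. This gives the first assertion.

We prove \eqref{formula} by induction on $k$, the case $k=0$ being trivial. By linearity we may take $v_k$ to be a monomial. By Lemma \ref{leminv}, the function $F=\Gamma(v_{k-1})\cdots\Gamma(v_1)f^{[N]}$ is invariant. Lemma \ref{lemstep} then gives
\[
\Gamma_N(v_k,w_k;\ldots;v_1,w_1)f=Y(v_k,w_k)\,\Gamma_N(v_{k-1},w_{k-1};\ldots;v_1,w_1)f,
\]
as a locally uniformly convergent series.

Extract a Laurent coefficient in $w_1,\ldots,w_{k-1}$ by Cauchy integrals over fixed circles. These integrals commute with the summation. They also commute with the $L(n)$, because the integrand is jointly smooth and the same circles serve for all nearby $\Sigma$. By induction, the result is $Y(v_k,w_k)$ applied to the corresponding coefficient of $Y(v_{k-1},w_{k-1})\cdots Y(v_1,w_1)f$. That coefficient lies in a weak module, so each power of $w_k$ receives finitely many terms. This proves \eqref{formula}.

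For the converse, the Taylor polynomial of degree $N$ of $\ell_{-2;w}$ is $-\sum_{n=-1}^{N-1}w^{-n-2}\ell_n$. Hence every smooth $f$ satisfies
\[
\Gamma_N(L_{-2}\one,w)f=\sum_{n<N}w^{-n-2}L(n)f .
\]
This equals $\sum_{n\in\Z}w^{-n-2}L(n)f$ only if the remaining coefficients vanish.
\end{proof}

By Remark \ref{remasame}, the case $N=-1$, $f=1$ is \cite[Thm 4.2]{D}.

\section{Realization of modules}

We now show that Theorem \ref{theovoa} reaches every weak module of countable dimension. We take $Z=Z_c$ until the statement of Theorem \ref{theomain}. A \emph{module} is a restricted Virasoro module of central charge $c$, which by (A1) is the same as a weak $V_c$-module. We write $\fb$ for the span of the $L_n$ with $n\ge0$, and $\fn$ for the span of those with $n\le-1$. We let $U_k$ be the enveloping algebra of $\fb/\langle L_n:n>k\rangle$.

\subsection{The module $\cR$}

Using the coefficients in \eqref{coords}, let $\cE_k$ be the space of entire functions of $(s,u_1,\ldots,u_k)$, and put
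\[
\cP=\C[b_0,b_1,\ldots],\qquad \cR=\Big(\bigcup_k\cE_k\Big)\otimes\cP .
\]
Choose the branch of $s$ that vanishes at $\Sigma=\id$. Then $\cR$ is a space of germs of functions at $\id\in\Omega$. Distinct elements give distinct germs, because $\Sigma=\phi^{-1}\circ b$ realizes all small values of any finite set of coefficients. Let $\ev$ denote evaluation at $\id$, that is, at $s=u=b=0$. For $t\in\C$, let $\sigma_t$ be the substitution $s\mapsto s+t$, $b_j\mapsto e^{(j+1)t}b_j$.

\begin{lemma}\label{lemR}
The $L(n)$ make $\cR$ a module, and they commute with the $\sigma_t$. Moreover:
\begin{enumerate}
\item[\rm(i)] The algebra $\fb$ acts on the first tensor factor only. The vectors killed by all $L(n)$ with $n>k$ form the subspace $\cE_k\otimes\cP$.
\item[\rm(ii)] For $\Phi\in\cR$, the functional $X\mapsto\ev(X\Phi)$ on $U(\fn)$ depends only on $\Phi|_{s=u=0}\in\cP$. This identifies $\cP$ with the graded dual of $U(\fn)$, where $b_j$ has degree $j+1$.
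\item[\rm(iii)] A submodule of $\cR$ on which $\ev$ vanishes is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=\Delta[\ell_n]$. Differentiating $\phi\circ\Sigma=b$ gives
\[
(\delta b)\circ b^{-1}-(\delta\phi)\circ\phi^{-1}=\zeta:=(\phi'\ell_n)\circ\phi^{-1}.
\]
The first term is holomorphic outside $b(E)$, including at $\infty$. The second is holomorphic inside and vanishes at $0$. Split the Laurent series of $\zeta$ at $0$ into its non-positive and positive powers. By Liouville's theorem,
\begin{equation}\label{action}
\delta b=\zeta_{\le0}\circ b,\qquad \delta\phi=-\zeta_{>0}\circ\phi .
\end{equation}
Thus $\delta s$, $\delta u_j$ and $\delta b_j$ are polynomials in $e^{\pm s}$ and the coefficients $u_l$, $b_l$. By \eqref{thetac}, $\theta(\ell_n)$ is a polynomial in the $u_l$. Hence $L(n)$ preserves $\cR$. Equations \eqref{action} and \eqref{thetac} are preserved by $(\phi,b)\mapsto(e^t\phi,\,e^tb(e^{-t}\,\cdot))$, so $L(n)$ commutes with $\sigma_t$.

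For $n\ge0$ we get $\delta b=0$ and $\delta\phi=z^{n+1}\phi'$. Explicitly,
\begin{equation}\label{leftinv}
L(0)=\p_s+\sum_j j\,u_j\p_{u_j},\qquad L(n)=\p_{u_n}+\sum_{j\ge1}(j+1)u_j\p_{u_{n+j}}\quad(n\ge1).
\end{equation}
This gives (i), by descending induction on the last variable present. It also shows that $\cR$ is restricted.

For $n\le-1$ and $\phi=\id$, we get $\delta\phi=0$, $\theta(\ell_n)=0$ and $\delta b=-b^{n+1}$. So $L(n)$ restricts to a derivation of $\cP$ that lowers the degree by $|n|$, and this derivation equals $-\p/\p b_{-n-1}$ at the origin. If $b_{j_1}\cdots b_{j_q}$ is a monomial with the fewest factors occurring in $p\in\cP$, it follows that $\ev\big(L(-j_1-1)\cdots L(-j_q-1)p\big)\ne0$. The graded components of $\cP$ and $U(\fn)$ have equal dimensions, which proves (ii).

Let $\Phi$ belong to a submodule killed by $\ev$. By (ii), $X\Phi$ vanishes at $s=u=0$ for all $X\in U(\fb)$. By \eqref{leftinv}, the Taylor series of $\Phi$ in $(s,u)$ vanishes. This proves (iii).
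\end{proof}

\subsection{A division theorem}

The operators \eqref{leftinv} are the left-invariant vector fields on the universal cover of the group of $(k+1)$-jets of conformal germs fixing $0$. The next result solves every compatible system of invariant equations on this group in entire functions.

\begin{propo}\label{propodiv}
Let $k\ge1$, let $I$ be a proper left ideal of $U_k$, and let $\mu:I\to\cE_k$ be a map of $U_k$-modules. There is $\Phi\in\cE_k$ such that $\ev(\Phi)=1$ and $X\Phi=\mu(X)$ for all $X\in I$.
\end{propo}
\begin{proof}
For $\bi=(i_0,\ldots,i_k)$ write $L^\bi=L_k^{i_k}\cdots L_1^{i_1}L_0^{i_0}$, $|\bi|=\sum i_n$ and $\wt\,\bi=\sum n\,i_n$. Let $\bi'$ be $\bi$ with $i_0$ replaced by $0$. The product of flows $e^{t_kL_k}\cdots e^{t_0L_0}$ has coordinates $s=t_0$ and $u_j=e^{jt_0}(t_j+p_j(t_1,\ldots,t_{j-1}))$, with polynomials $p_j$. So the $t_j$ are global coordinates, and $\ev(L^\bi\Phi)=\p_t^\bi\Phi(0)$. It follows that a linear functional $\lambda$ on $U_k$ has the form $X\mapsto\ev(X\Phi)$, for a unique $\Phi\in\cE_k$, if and only if
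\begin{equation}\label{growth}
\sup_\bi\ |\lambda(L^\bi)|\,\rho_0^{|\bi|}/|\bi|!<\infty\qquad\text{for every }\rho_0\ge1 .
\end{equation}

\emph{Step 1: the functional.} Order the exponents by $|\bi|$. When $|\bi|=|\bj|$, let $\bi\prec\bj$ if $i_n>j_n$ at the largest index $n$ where they differ. This order is compatible with addition, and each exponent has finitely many predecessors. Reordering a product only creates terms of lower degree. Hence the set $\Lambda$ of leading exponents of nonzero elements of $I$ is stable under addition of arbitrary exponents. By Dickson's lemma, it is generated by the leading exponents $\bp$ of finitely many elements
\[
P=L^\bp+\sum_{\bq\prec\bp}c_\bq L^\bq\in I .
\]
Let $D\ge k$ bound their degrees. The $L^\bi$ with $\bi\notin\Lambda$ span a complement of $I$, and they include $1$. Define $\lambda$ to be $\ev\circ\mu$ on $I$, to be $1$ at $1$, and to be $0$ at the other monomials of this complement.

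It suffices to prove \eqref{growth}. Indeed, the resulting $\Phi$ satisfies $\ev(X'X\Phi)=\ev(X'\mu(X))$ for all $X'\in U_k$ and $X\in I$, so that $X\Phi=\mu(X)$.

\emph{Step 2: reordering costs little.} Fix $\rho_0\ge1$. For radii $\rho_0\le\rho_1\le\cdots\le\rho_k$, to be chosen below, put
\[
\varpi(\bi)=|\bi|!\,\rho^{-\bi},\qquad\Big\|\sum c_\bi L^\bi\Big\|=\sum|c_\bi|\,\varpi(\bi),\qquad\eta=\max_{1\le m\le k}\frac{\rho_{m-1}^D}{\rho_m}.
\]
We give any word in the $L_n$ the weight $\varpi$ of the ordered monomial with the same letters.

Consider a word of length $K$ in which $L_n$, with $n\ge1$, follows an ordered monomial in $L_k,\ldots,L_1$. Move $L_n$ leftwards to its place. Each commutator absorbs one letter, and the resulting letter continues to the left. An error term is determined by the set of letters absorbed, say $L_{n_1},\ldots,L_{n_r}$. They merge with $L_n$ into $L_m$, where $m=n+n_1+\cdots+n_r\le k$. In particular $1\le r<k$.

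There are at most $\binom Kr$ such sets, and each term has a coefficient of modulus at most $k^r$. Its weight relative to the original word is
\[
\frac{(K-r)!}{K!}\,\frac{\rho_n\rho_{n_1}\cdots\rho_{n_r}}{\rho_m}\le\frac{(K-r)!}{K!}\,\eta .
\]
The total relative error is therefore at most $k^k\eta$. Repeating this for each letter of $L^{\bq'}$, where $|\bq|\le D$, we obtain
\begin{equation}\label{reorder}
\big\|L^{\bj'}L^{\bq'}L_0^l-L^{\bj'+\bq'}L_0^l\big\|\le\eta_1\big\|L^{\bj'+\bq'}L_0^l\big\|,\qquad\eta_1=(1+k^k\eta)^D-1,
\end{equation}
for all $\bj$ and all $l\ge0$.

\emph{Step 3: division.} Let $\bi\in\Lambda$. Write $\bi=\bj+\bp$, where $\bp$ is the leading exponent of one of the elements $P$, and put
\[
Q=L^{\bj'}(L_0+\wt\,\bp)^{j_0}.
\]
The shift compensates exactly for commuting $L_0$ through the leading term of $P$. Indeed, $[L_0,L_n]=-nL_n$ gives
\[
QL^\bq=L^{\bj'}L^{\bq'}(L_0+\wt\,\bp-\wt\,\bq)^{j_0}L_0^{q_0}.
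\]
For $\bq=\bp$, estimate \eqref{reorder} yields $\|QL^\bp-L^\bi\|\le\eta_1\varpi(\bi)$.

For $\bq\prec\bp$, we expand the power. The shift has modulus at most $kD$, and $\binom{j_0}r(K-r)!/K!\le1/r!$ when $j_0\le K$. Hence
\[
\|QL^\bq\|\le(1+\eta_1)\,e^{kD\rho_0}\,\varpi(\bj+\bq).
\]
If $|\bq|=|\bp|$, the definition of $\prec$ gives $\varpi(\bj+\bq)/\varpi(\bi)=\rho^{\bp-\bq}\le\eta$. If $|\bq|<|\bp|$, this ratio is at most $\rho^\bp/|\bi|$.

Now choose $\rho_1,\ldots,\rho_k$ successively, so that $\eta$ is small in terms of $\rho_0$ and the elements $P$. Then, for all $\bi\in\Lambda$ with $|\bi|$ large enough,
\begin{equation}\label{contract}
\|QP-L^\bi\|\le\tfrac12\varpi(\bi).
\end{equation}
All monomials of $QP-L^\bi$ precede $\bi$. Furthermore, $\|Q\|\le e^{kD\rho_0}\rho^\bp\varpi(\bi)$.

\emph{Step 4: growth.} Each $\mu(P)$ is entire. By Cauchy's inequalities and the bound on $\|Q\|$, there is a constant $C_1$ independent of $\bi$ such that $|\lambda(QP)|=|\ev(Q\mu(P))|\le C_1\varpi(\bi)$. Choose $C\ge2C_1$ so that $|\lambda(L^\bi)|\le C\varpi(\bi)$ holds for $\bi\notin\Lambda$ and for the finitely many $\bi$ not covered by \eqref{contract}. The identity
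\[
\lambda(L^\bi)=\lambda(QP)-\lambda(QP-L^\bi)
\]
extends this bound to all $\bi$, by induction along $\prec$. Since $\varpi(\bi)\le|\bi|!\,\rho_0^{-|\bi|}$, we obtain \eqref{growth}.
\end{proof}

\subsection{Injectivity}

For a $\fb$-module $B$, let $\Ind B=U(\fn)\otimes B$ be the induced Virasoro module of central charge $c$. We write $\Ver(\nu)$ for the Verma module of weight $\nu$. The following lemma adapts \cite[Thm 1 and Sect 3]{MZ} to modules that need not be simple.

\begin{lemma}\label{lembasic}
Every nonzero module $M$ contains a vector $x\ne0$ of one of two types:
\begin{enumerate}
\item[\rm(a)] the natural map $\Ind\,U(\fb)x\to M$ is injective;
\item[\rm(b)] $x$ is a highest-weight vector.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k\ge0$ be minimal such that some $x\ne0$ is killed by all $L_n$ with $n>k$, and put $B=U(\fb)x$. These $L_n$ span an ideal of $\fb$, so they kill $B$. If $k\ge1$, minimality shows that $L_k$ is injective on $B$. If $k=0$, then either $B$ contains an eigenvector of $L_0$, which is of type (b), or $B$ is free over $\C[L_0]$.

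In the remaining cases we show that every nonzero submodule of $\Ind B$ meets $B$, which gives (a). Take a nonzero element
\[
y=\sum_\pi L_{-\pi_1}\cdots L_{-\pi_q}\otimes y_\pi
\]
of the submodule, where $\pi$ runs over partitions. Let $d$ be the largest size of a partition with $y_\pi\ne0$. We may assume that $d\ge1$.

Suppose that $k=0$. The monomials of degree $d$ in the positive modes kill the terms of smaller size. They act on the vector $(y_\pi)_{|\pi|=d}$ through a square matrix over $\C[L_0]$, whose determinant is nonzero by (A2). So one of them maps $y$ to a nonzero element of $B$.

Suppose that $k\ge1$. Among the partitions of size $d$ with $y_\pi\ne0$, choose $\mu=(\mu_1,\ldots,\mu_r)$ with $r$ maximal. Apply $L_{k+\mu_1}\cdots L_{k+\mu_r}$ to $y$, and move all negative modes to the left. The term indexed by $\pi$ produces words of total degree $rk+d-|\pi|\ge rk$. Each word has at most $r$ positive letters, and it acts as zero if one of them has index greater than $k$.

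The only surviving word is therefore $L_k^r$. It arises only if the parts of $\pi$ can be grouped into $r$ blocks with sums $\mu_1,\ldots,\mu_r$. By maximality of $r$, this forces $\pi=\mu$. Since $[L_{k+j},L_{-j}]=(k+2j)L_k$, the result is a positive multiple of $L_k^ry_\mu\ne0$.
\end{proof}

\begin{lemma}\label{lemverma}
Let $K$ be a submodule of $\Ver(\nu)$. Every module map $\iota:K\to\cR$ extends to $\Ver(\nu)$. Moreover, the submodule of $\cR$ generated by $e^{\nu s}$ is the irreducible module of highest weight $\nu$.
\end{lemma}
\begin{proof}
By (A3), $K$ is finitely generated over $U(\fn)$. By Lemma \ref{lemR}(ii), the functional $\ev\circ\iota$ therefore vanishes at all sufficiently high levels. Extend it to a functional on $\Ver(\nu)\cong U(\fn)$ with the same property, and let $p\in\cP$ represent the extension. By \eqref{leftinv}, $e^{\nu s}p$ is killed by the positive modes and has weight $\nu$. It thus defines a map $\tilde\iota:\Ver(\nu)\to\cR$. The functional $\ev$ vanishes on $(\tilde\iota-\iota)(K)$, so $\tilde\iota$ extends $\iota$ by Lemma \ref{lemR}(iii).

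For $p=1$, the functional vanishes at all positive levels. By Lemma \ref{lemR}(iii) again, the corresponding map kills the maximal proper submodule.
\end{proof}

\begin{theorem}\label{theoinj}
The module $\cR$ is an injective cogenerator of the category of weak $V_c$-modules. That is, maps into $\cR$ extend from submodules, and they separate the points of every module.
\end{theorem}
\begin{proof}
The category is closed under direct sums and quotients. For injectivity it is thus enough to show that $\cR$ is a direct summand of every module $M\supseteq\cR$. Dividing $M$ by a maximal submodule that meets $\cR$ trivially, we may assume that every nonzero submodule of $M$ meets $\cR$. We must then show that $M=\cR$.

Suppose not, and choose $\bar x\in M/\cR$ by Lemma \ref{lembasic}. Take a lift $x\in M$ and an integer $k\ge1$ such that $L_nx=0$ for $n>k$. Let $I$ be the annihilator of $\bar x$ in $U_k$. By Lemma \ref{lemR}(i), $X\mapsto Xx$ maps $I$ into $\cE_k\otimes\cP$. Since $I$ is finitely generated, the image lies in a finite sum of copies of $\cE_k$. Proposition \ref{propodiv} gives $\Phi\in\cE_k\otimes\cP$ with $X\Phi=Xx$ for all $X\in I$. After replacing $x$ by $x-\Phi$, the vectors $x$ and $\bar x$ have the same annihilator in $U(\fb)$.

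If $\bar x$ is of type (a), it follows that the submodule generated by $x$ projects injectively to $M/\cR$. This is a contradiction. If $\bar x$ is of type (b), then $x$ is a highest-weight vector, and it defines a map $\iota:\Ver(\nu)\to M$. Put $K=\iota^{-1}(\cR)$, and extend $\iota|_K$ to $\tilde\iota:\Ver(\nu)\to\cR$ by Lemma \ref{lemverma}. The image of $\iota-\tilde\iota$ is nonzero and meets $\cR$ trivially. This is again a contradiction, so $\cR$ is injective.

Now let $y\ne0$ lie in a module $M$. Choose $x$ by Lemma \ref{lembasic} in the submodule generated by $y$. The submodule generated by $x$ has a nonzero map to $\cR$. For type (a), this follows from Proposition \ref{propodiv} with $\mu=0$ and the universal property of $\Ind$. For type (b), it follows from Lemma \ref{lemverma}. Any extension of this map to $M$ is nonzero at $y$.
\end{proof}

\subsection{Functionals on $\Omega$}

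It remains to pass from $\cR$ to $\cF(\Omega)$. The variable $s$ is multivalued on $\Omega$, and one copy of $\cR$ may not suffice. We resolve both difficulties with anti-holomorphic functions, which the $L(n)$ treat as constants. For $\Phi\in\cR$, put
\[
\widehat\Phi(\Sigma)=(\sigma_{\bar s}\Phi)(s,u,b)=\Phi\big(s+\bar s,\,u,\,(e^{(j+1)\bar s}b_j)_{j\ge0}\big).
\]
This is unchanged by $s\mapsto s+2\pi i$, so it is a smooth function on $\Omega$. The $L(n)$ commute with the $\sigma_t$, and $\Delta[h]\bar s=0$. Hence $\Phi\mapsto\widehat\Phi$ intertwines the Virasoro actions.

\begin{theorem}\label{theomain}
Let $E$ be any annular continuum and let $c\in\C$. Let $Z$ be any normal conformal Gaussian on $\Omega$ with exponent $c$, for instance $Z_c$. For every weak $V_c$-module $M$ of at most countable dimension, there is a linear injection $J:M\to\cF(\Omega)$ with $JL_n=L(n)J$ for all $n\in\Z$.

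Moreover, let $x\in M$, and let $N\ge-1$ be such that $L_nx=0$ for $n\ge N$. Then, for all $v_1,\ldots,v_k\in V_c$ and all $\Sigma\in\Omega$,
\[
\Gamma_N(v_k,w_k;\ldots;v_1,w_1)J(x)\,(\Sigma)=J\big(Y_M(v_k,w_k)\cdots Y_M(v_1,w_1)x\big)(\Sigma)
\]
for $0<|w_1|<\cdots<|w_k|<r(\Sigma)$. Here $J$ is applied to each coefficient, and the series converges absolutely.
\end{theorem}
\begin{proof}
By Theorem \ref{theovoa}, only the embedding has to be constructed. By Theorem \ref{theoclass}, we may assume that $Z=Z_c$.

Let $x_1,x_2,\ldots$ span $M$. By Theorem \ref{theoinj}, finitely many maps into $\cR$ separate the points of any finite-dimensional subspace. There are therefore module maps $\Phi_1,\Phi_2,\ldots:M\to\cR$ whose kernels have zero intersection. For $\rho\ge1$, let $\mathcal K_\rho$ be the set of values of $(s,u,b,t,y)$ with
\[
|s|,|t|,|y|\le\rho,\qquad|u_l|\le\rho^l,\qquad|b_l|\le\rho^{l+1}\quad\text{for all }l .
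\]
Each $\Phi_j(x_i)$ depends on finitely many variables. We can thus choose $\epsilon_j>0$ such that $|\epsilon_jy^j\sigma_t\Phi_j(x_i)|\le2^{-j}$ on $\mathcal K_j$ for all $i\le j$. For every $x\in M$, the series $\sum_j\epsilon_jy^j\sigma_t\Phi_j(x)$ then converges uniformly on each $\mathcal K_\rho$. Define
\[
J(x)=\sum_{j\ge1}\epsilon_j\,\bar u_1^{\,j}\;\widehat{\Phi_j(x)} .
\]

By Lemma \ref{lemfactor} and Cauchy's inequalities, near the centre of any chart the coefficients $(s,u,b)$ obey the bounds defining some $\mathcal K_\rho$. The series is therefore a holomorphic function of $(h,t,y)$, which may be differentiated term by term. The function $J(x)$ is its restriction to $t=\bar s$ and $y=\bar u_1$. Hence $J(x)$ is smooth, and $J$ intertwines the Virasoro actions.

Suppose that $J(x)=0$. For small $y\in\C$, let $\Sigma_y$ be the inverse of $z\mapsto z+yz^2$. At this point $u_1=y$, and all the other coefficients vanish. Thus $J(x)(\Sigma_y)$ is a convergent power series in $y$ and $\bar y$, in which the coefficient of $y^0\bar y^j$ is $\epsilon_j\,\ev(\Phi_j(x))$. All these coefficients must vanish. So $\ev$ vanishes on the submodule $\Phi_j(\ker J)$ for every $j$. By Lemma \ref{lemR}(iii), each of these submodules is zero, and therefore $\ker J=0$.
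\end{proof}

Lemma \ref{lemverma} also gives explicit functionals that satisfy the null-vector equations, about which \cite[Sect 5]{D} asks. For Jordan curves and $c\le1$, an analogous statement is proved in \cite{BJ}.

\begin{corol}
Let $Z=Z_c$ and $\nu\in\C$. The functional $|\phi'(0)|^{2\nu}$ generates the irreducible module of highest weight $\nu$. In particular, the vertex operator algebra generated by $1$, as in \cite[Thm 4.2]{D}, is the simple quotient of $V_c$. The universal algebra $V_c$ is generated by a functional as well.
\end{corol}
\begin{proof}
We have $|\phi'(0)|^{2\nu}=\widehat{e^{\nu s}}$, and a nonzero map from an irreducible module is injective. For the last claim, apply Theorem \ref{theomain} to $M=V_c$.
\end{proof}

\section{Conclusion}

Normal conformal Gaussians exist on $\Omega$ for every central charge, and those with the same central charge give the same Virasoro representation. In this representation, covariant conformal derivatives compute the vertex operators on every vector of the largest weak submodule. The countably generated submodules of that submodule are, up to isomorphism, all the countably generated weak $V_c$-modules.

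Some questions remain. For modules of uncountable dimension, Theorem \ref{theoinj} only gives an embedding into a product of copies of $\cR$. We have not identified the relative partition functions of conformal loop ensembles within Theorem \ref{theoclass}, since this requires their smoothness. We have not constructed an invariant Hermitian form, for which \cite{GQW,BJ} are the natural starting points. Finally, the affine and higher-genus versions proposed in \cite{D} are not treated here.

\appendix

\section{Quoted results}\label{app}

{\bf(A1) Vertex operators} \cite[Sect 6.1]{LL}. The vertex operator algebra $V_c$ is the universal Virasoro module of central charge $c$ generated by a vector $\one$ with $L_n\one=0$ for $n\ge-1$. A Virasoro module is restricted if each vector is killed by $L_n$ for all large $n$. The restricted modules of central charge $c$ are exactly the weak $V_c$-modules. Their vertex operators are determined by $Y(\one,w)=1$ and, for $m\le-2$,
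\begin{equation}\label{normal}
Y(L_mv,w)=\p_w^{(-m-2)}T^+(w)\;Y(v,w)+Y(v,w)\;\p_w^{(-m-2)}T^-(w),
\end{equation}
where $T^+(w)=\sum_{n\le-2}L_nw^{-n-2}$ and $T^-(w)=\sum_{n\ge-1}L_nw^{-n-2}$.

\medskip\noindent
{\bf(A2) The Kac determinant} \cite{KR}. For each $c$ and each level, the determinant of the contravariant form on $\Ver(\nu)$ at that level is a nonzero polynomial in $\nu$.

\medskip\noindent
{\bf(A3) Submodules of Verma modules} \cite{FF,As}. Every submodule of $\Ver(\nu)$ is generated by at most two singular vectors.

\medskip\noindent
{\bf(A4) Smoothness} \cite{KM,Co}. A function on an open subset of a real Banach space is $C^\infty$ if it is $C^\infty$ along every smooth curve. On an open subset of a DFN space, a function or form is $C^\infty$ if it is so on each Banach space of a defining sequence.

\medskip\noindent
{\bf(A5) The Beltrami equation} \cite{AB}. If a Beltrami coefficient with fixed compact support and norm less than $1$ depends holomorphically on a parameter, then so does the normalized solution of the Beltrami equation.

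\medskip\noindent
{\bf(A6) The $\bar\p$-equation} \cite{CP}. On a pseudoconvex open subset of a DFN space, every $\bar\p$-closed $C^\infty$ form of type $(0,1)$ equals $\bar\p f$ for some $C^\infty$ function $f$. An open set is pseudoconvex if its traces on finite-dimensional subspaces are. This result is used only for Theorem \ref{theoclass}, and so it is not needed for the case $Z=Z_c$ of Theorem \ref{theomain}.

\end{document}
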